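\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\cH}{\check{\mathrm{H}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\AUT}{\mathscr{A}\mathrm{ut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
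\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\DD}{\mathrm{DD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\VB}{\text{-}\mathrm{s}2\mathscr{VB}\mathrm{dl}}
\newcommand{\AlgB}{\mathscr{A}\mathrm{lg}\mathscr{B}\mathrm{dl}^{\mathrm{bi}}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ab}{{\alpha\beta}}
\newcommand{\bg}{{\beta\gamma}}
\newcommand{\ag}{{\alpha\gamma}}
\newcommand{\abg}{{\alpha\beta\gamma}}

\title{2-vector bundles of arbitrary Morita class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kristel, Ludewig and Waldorf classified super 2-vector bundles of Morita class $A$ by non-abelian cohomology with values in the automorphism 2-group of $A$, and evaluated this cohomology for central simple $A$. We evaluate it for all finite-dimensional real and complex super algebras, in terms of a principal bundle and a Dixmier--Douady class that are linked by a congruence. We prove that a 2-vector bundle is an algebra bundle exactly when this class is torsion, and we decide for each Morita class whether algebra bundles form a 2-stack. Finally, we replace the classifying 2-groups by compact ones and determine precisely which of these occur.
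\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we work out the classification of 2-vector bundles for every Morita class. Our setting is that of Kristel, Ludewig and Waldorf \cite{KLW}. A super 2-vector bundle over a manifold $X$ is glued from bundles of finite-dimensional super algebras over $k=\R$ or $\C$ along invertible bimodule bundles, and the Morita class of these algebras plays the role of the rank. The main theorem of \cite{KLW} is a bijection
\begin{equation}\label{eq:KLW}
\mathrm{h}_0(A\VB(X))\cong \cH^1(X,\AUT(A))
\end{equation}
for Picard-surjective $A$. Here $\mathrm h_0$ stands for isomorphism classes, and $\AUT(A)$ is the crossed module $A_0^\times\to\Aut(A)$. The right hand side is evaluated in \cite{KLW} for central simple $A$. For other algebras three questions remain: what are the invariants in ordinary cohomology, which classes come from algebra bundles, and which 2-groups appear as coefficients? We treat these questions over both fields, with and without grading, and without assuming semisimplicity.

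Let $T$ be the maximal compact subgroup of the group of even central units of $A$, and let $\Lambda=\pi_1(T)$. In Section \ref{sec:det} we use a determinant to define a finite subgroup $F\subseteq T$ and a reduction map $\rho:\Lambda\to F$. The Picard group $\Pic(A)$ is a Lie group acting on these groups, and a subscript $P$ indicates that they are twisted by a principal $\Pic(A)$-bundle $P$. Our first result is the following; see Theorem \ref{th:class}.

\begin{maintheorem}\label{th:A}
Let $A$ be any super algebra. A super 2-vector bundle $\sV$ of Morita class $A$ determines a principal $\Pic(A)$-bundle $P$ and a class $\DD(\sV)\in\h^3(X,\Lambda_P)$. There is a characteristic class $\tau_A(P)\in\h^3(X,F_P)$ such that a pair $(P,\eta)$ comes from a 2-vector bundle if and only if $\rho_*\eta=\tau_A(P)$. Moreover,
\[
\mathrm{h}_0(A\VB(X))\;\cong\coprod_{[P]\,:\ \tau_A(P)\in\operatorname{im}\rho_*}\sL(P)/\Aut(P),
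\]
where $\sL(P)$ is a torsor over $\cH^2(X,\underline T_P)$ with an explicit affine action of the gauge group.
\end{maintheorem}

If $A$ is complex and indecomposable, with $n$ simple graded modules up to even isomorphism, then $\DD(\sV)\in\h^3(X,\Z)$ and the condition reads
\[
\DD(\sV)\equiv\tau_A(P)\pmod n .
\]
The pair $(P,\DD)$ is then a complete invariant whenever $\h^3(X,\Z)$ has no $n$-torsion. Example \ref{ex:cyclic} shows that $\tau_A$ can have order exactly $n$. The next result extends Serre's theorem on Azumaya bundles to all algebras; see Theorem \ref{th:serre}.

\begin{maintheorem}\label{th:B}
A super 2-vector bundle $\sV$ over a connected manifold is isomorphic to a super algebra bundle if and only if $\DD(\sV)$ has finite order.
\end{maintheorem}

It follows that algebra bundles of Morita class $A$ form a 2-stack if and only if $k=\R$ and all residue fields of the even centre of $A$ are real. In particular, the presheaves $\AlgB_\R$ and $\mathrm s\AlgB_\R$ are not 2-stacks, a point left open in \cite[\S 2.3]{KLW}.

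For the third question, we attach to $A$ a Lie 2-group $\sK(A)$ with compact $\pi_0$ and $\pi_1$, its \emph{compact form}, which may replace $\AUT(A)$ in \eqref{eq:KLW}. It suffices to consider indecomposable algebras (Remark \ref{re:blocks}). A \emph{parity structure} on a 2-group is a pair of central involutions with double braiding $-1$ (Definition \ref{def:parity}).

\begin{maintheorem}\label{th:C}
Let $\sG$ be a Lie 2-group such that $G=\pi_0\sG$ and $T=\pi_1\sG$ are compact, and let $\omega\in\h^3(G,T)$ be its Postnikov class.
\begin{enumerate}[(a)]
\item $\sG$ is the compact form of an indecomposable algebra over $k$, in the ungraded theory, if and only if $\omega$ has finite order and
\begin{itemize}
\item for $k=\C$: $T\cong\U(1)$, with trivial $G$-action;
\item for $k=\R$: $T\cong\Z_2$ or $T\cong\U(1)$, with any $G$-action.
\end{itemize}
\item $\sG$ is the compact form of an indecomposable super algebra over $k$ if and only if it satisfies the conditions in (a) and admits a parity structure.
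\item For $k=\C$, the algebra in (a) can be chosen with exactly $n$ simple modules if and only if $G$ acts continuously on a set of $n$ elements in such a way that $\omega$ vanishes on all stabilizers.
\end{enumerate}
\end{maintheorem}

Thus, the compact forms of indecomposable ungraded complex algebras are given precisely by a compact Lie group $G$ and a torsion class in $\h^4(BG,\Z)$. Every finite group occurs with every $\U(1)$-valued 3-cocycle, whereas the string 2-group does not occur. We make no claim about the non-compact directions of $\AUT(A)$, which do not affect the set \eqref{eq:KLW}.

Let us describe the relation to earlier work. The bijection \eqref{eq:KLW} goes back to an idea of Pennig \cite{Pennig}. In the central simple case, the classification and Theorem \ref{th:B} are due to Serre \cite{Groth}, Donovan--Karoubi \cite{DK}, Freed \cite{Freed}, Mertsch \cite{Mertsch} and \cite[\S 4.4]{KLW}. Subsequent papers treat Real 2-line bundles \cite{LOW} and 2-equivariant 2-vector bundles \cite{Huan}. Ludewig and Waldorf \cite[\S 7.4]{LW} study adjustments on $\AUT(A)$, again for central simple $A$.

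The torsor structure in Theorem \ref{th:A} is an instance of standard obstruction theory \cite{Breen,NWlift}; what we add there is the class $\DD$ and the congruence. For discrete groups, the Postnikov class of $\AUT(A)$ is the Teichm\"uller class \cite{EM,Hueb}. Determinants are a known way to restrict such classes, see \cite{BCMMS} for bundle gerbes and \cite{EGP,GIP} for C$^*$-algebras. The proof of Theorem \ref{th:C} uses the principle of Tannaka and Chevalley that a group is determined by its invariant tensors. Gordeev and Popov \cite{GP} realized algebraic groups by non-associative algebras in a similar spirit. Here the algebra must be associative, and the Postnikov class is prescribed along with the group.

\section{Invariants of super algebras}

In this section we choose a representative in each Morita class and introduce its determinant and its compact form. Algebras are non-zero, unital and finite-dimensional, and manifolds are finite-dimensional and second countable. We write $E_\C=E\otimes_k\C$ and $\Ad(a)b=aba^{-1}$. The standard facts on Lie groups and 2-groups that we use are listed as (A1)--(A4) in Appendix \ref{app}.

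Sections 2--4 are written for super algebras. They apply word by word to the ungraded theory if one drops all gradings and reads $A_0=A$; the ungraded version of \eqref{eq:KLW} is also in \cite[\S 4.2]{KLW}.

\subsection{Basic super algebras}

Finite-dimensional graded left $A$-modules and even maps form a Krull--Schmidt category. It has finitely many indecomposable projective objects $Q_1,\dots,Q_n$, one for each simple object.

\begin{definition}[Basic super algebra]
We call $A$ \emph{basic} if $A\cong Q_1\oplus\dots\oplus Q_n$ as a graded left module.
\end{definition}

\begin{lemma}\label{lem:basic}
Every super algebra is Morita equivalent to a basic one, which is unique up to isomorphism. If $A$ is basic, then it is Picard-surjective, and $A_0/\rad A_0$ is a product of $n$ division algebras.
\end{lemma}

\begin{proof}
The module $Q=\bigoplus Q_j$ is a projective generator, and hence an invertible $A$-$B$-bimodule for the super algebra $B=\End_A(Q)^{\mathrm{op}}$. Here, endomorphisms of both parities are included, and no signs are inserted. The equivalence $Q\otimes_B-$ takes $B$ to $Q$, so $B$ is basic.

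Let $M$ be an invertible bimodule between basic super algebras $A$ and $B$. The equivalence $M\otimes_B-$ preserves the sum of all indecomposable projectives. Thus $M\cong A$ as a graded left module, so that $M\cong A_\varphi$ for an isomorphism $\varphi:B\to A$. This gives uniqueness and Picard-surjectivity. Finally, $A_0^{\mathrm{op}}$ is the endomorphism ring of a sum of $n$ pairwise non-isomorphic indecomposable objects.
\end{proof}

Since only the Morita class matters, \emph{we assume from now on that $A$ is basic}. Then $\Pic(A)=\Aut(A)/\Ad(A_0^\times)$. As $\Ad$ is a homomorphism of real algebraic groups, its image is closed, and $\Pic(A)$ is a Lie group with finitely many components.

\subsection{The determinant}\label{sec:det}

Let $Z$ be the algebra of even elements that commute with all of $A$. It is a product of local algebras $Z_b$, and accordingly $A$ is a product of \emph{blocks} $A_b$. We call $A$ \emph{indecomposable} if it has one block. Each $Z_b$ has a unique subalgebra $k_b$ complementary to its radical. The block is called \emph{real} or \emph{complex} according to whether $k_b\cong\R$ or $k_b\cong\C$. We denote the number of its simple graded modules by $n_b$.

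There is an $\Aut(A)$-invariant decomposition
\[
Z^\times=T\times Z_+,\qquad T=\prod_b\{z\in k_b: |z|=1\},\qquad Z_+=\prod_b\R_{>0}\cdot(1+\rad Z_b).
\]
The exponential map identifies $Z_+$ with a real vector space, on which $\Pic(A)$ acts linearly. The identity component $T^0$ has one circle factor for each complex block.

For a complex block, Lemma \ref{lem:basic} gives $(A_b)_0/\rad (A_b)_0\cong k_b^{n_b}$ as $k_b$-algebras. If $a\in A_0^\times$, we let $\det_b(a)\in k_b^\times$ be the product of the $n_b$ components of $a$.

\begin{definition}[Determinant]
The \emph{determinant} $\nu:A_0^\times\to T^0$ has the component $\det_b(a)/|\det_b(a)|$ for each complex block $b$. We put $A^1=\ker\nu$ and $F=A^1\cap T$.
\end{definition}

By construction, $\nu$ is $\Aut(A)$-equivariant and trivial on $Z_+$, and it is the $n_b$-th power on the circle of the block $b$. Consequently, $F$ is finite, and we have exact sequences
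\begin{equation}\label{eq:seq}
1\to F\to T\xrightarrow{\ \nu\ }T^0\to1,\qquad 1\to F\times Z_+\to A^1\to\Ad(A_0^\times)\to1 .
\end{equation}
Let $\mathfrak t$ be the Lie algebra of $T$ and $\Lambda\subseteq\mathfrak t$ the kernel of $\exp$. The map $\mathfrak t\to T$, $(\xi_b)\mapsto(\exp(\xi_b/n_b))$, lifts $\exp$ along $\nu$. It restricts to the \emph{reduction map} $\rho:\Lambda\to F$.

\subsection{The compact form}

\begin{definition}[Compact form]
Let $G\subseteq\Pic(A)$ be a maximal compact subgroup, with preimage $\Aut(A)_G$ in $\Aut(A)$. The \emph{compact form} $\sK(A)$ is the Lie 2-group of the crossed module $A_0^\times/Z_+\to\Aut(A)_G$.
\end{definition}

We have $\pi_0\sK(A)=G$ and $\pi_1\sK(A)=T$. By (A1), the choice of $G$ does not matter up to isomorphism.

\begin{lemma}\label{lem:compact}
\begin{enumerate}[(a)]
\item There is a bijection $\cH^1(X,\AUT(A))\cong\cH^1(X,\sK(A))$, natural in $X$.
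\item If a homomorphism $\sG\to\AUT(A)$ maps $\pi_0\sG$ and $\pi_1\sG$ isomorphically onto maximal compact subgroups of $\Pic(A)$ and $Z^\times$, then $\sG\simeq\sK(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The crossed module $A_0^\times\to\Aut(A)_G$ maps to $\AUT(A)$ and to $\sK(A)$. Both maps are homotopy equivalences on both groups, since $\Pic(A)/G$ and $Z_+$ are contractible. Now (a) follows from (A2). In (b), the homomorphism factors through this crossed module for a suitable $G$, and the composite to $\sK(A)$ is an isomorphism on $\pi_0$ and $\pi_1$.
\end{proof}

\begin{remark}\label{re:blocks}
Automorphisms permute blocks. Hence, if $A=\prod_jA_j^{r_j}$ with pairwise non-isomorphic indecomposable $A_j$, then $\sK(A)$ is the product of the wreath products $\sK(A_j)\wr \mathfrak S_{r_j}$. In this way Theorem \ref{th:C} describes the compact forms of all algebras.
\end{remark}

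\section{Classification of 2-vector bundles}

We recall the cocycle description of 2-vector bundles, define the classes $\DD$ and $\tau_A$, and prove Theorem \ref{th:A}. Open covers $\{U_\alpha\}$ will be refined whenever necessary.

\subsection{Characteristic classes}

A \emph{cocycle} consists of smooth maps $\varphi_\ab$ into $\Aut(A)$ and $a_\abg$ into $A_0^\times$, defined on the double and triple intersections, such that
\begin{align}
\Ad(a_\abg)\,\varphi_\bg\,\varphi_\ab&=\varphi_\ag,\label{eq:C1}\\
a_{\alpha\gamma\delta}\,\varphi_{\gamma\delta}(a_\abg)&=a_{\alpha\beta\delta}\,a_{\beta\gamma\delta}.\label{eq:C2}
\end{align}
Smooth maps $\varepsilon_\alpha$ into $\Aut(A)$ and $e_\ab$ into $A_0^\times$ \emph{transform} $(\varphi,a)$ into the pair $(\varphi',a')$ given by
\begin{equation}\label{eq:E}
\varphi'_\ab\,\varepsilon_\alpha=\Ad(e_\ab)\,\varepsilon_\beta\,\varphi_\ab,\qquad
a'_\abg\,\varphi'_\bg(e_\ab)\,e_\bg=e_\ag\,\varepsilon_\gamma(a_\abg).
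\end{equation}
A cocycle defines a super 2-vector bundle with algebra bundles $U_\alpha\times A$, bimodule bundles $A_{\varphi_\ab}$, and intertwiners $1\otimes1\mapsto a_\abg^{-1}$. By \cite[\S 4.2]{KLW}, this construction is an equivalence of 2-stacks onto the super 2-vector bundles of Morita class $A$ and their isomorphisms. In particular, every such bundle comes from a cocycle, and every 1-isomorphism comes from a transformation.

Equation \eqref{eq:C1} says that the images of the $\varphi_\ab$ in $\Pic(A)$ are transition functions of a principal bundle $P=P(\sV)$. For a smooth $\Pic(A)$-module $N$, we write $\underline N_P$ for the sheaf of smooth sections of the associated bundle, or $N_P$ if $N$ is discrete. \v Cech cochains are written in the trivialization given by their last index, and $\partial$ is the \v Cech differential. Applying $\nu$ to \eqref{eq:C2} and \eqref{eq:E} shows that the following class is well defined.

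\begin{definition}[Dixmier--Douady class]
If $\sV$ has the cocycle $(\varphi,a)$, we put
\[
\DD(\sV):=[\nu(a_\abg)]\in\cH^2(X,\underline T^0_P)\cong\h^3(X,\Lambda_P).
\]
\end{definition}

Under this isomorphism, the connecting homomorphism of the first sequence in \eqref{eq:seq} becomes $\rho_*:\h^3(X,\Lambda_P)\to\h^3(X,F_P)$, by the definition of $\rho$.

A pair $(\varphi,a)$ that satisfies only \eqref{eq:C1} has a \emph{defect}
\[
z(\varphi,a)_{\alpha\beta\gamma\delta}=a_{\alpha\gamma\delta}\,\varphi_{\gamma\delta}(a_\abg)\,(a_{\alpha\beta\delta}\,a_{\beta\gamma\delta})^{-1}.
\]
As for any crossed module, the defect is a 3-cocycle with values in $\underline Z^\times_P$, a transformation replaces it by $\varepsilon_\delta(z_{\alpha\beta\gamma\delta})$, and
\begin{equation}\label{eq:defect}
z(\varphi,ac)=z(\varphi,a)\,(\partial c)^{-1}
\end{equation}
for every $Z^\times$-valued 2-cochain $c$. This is the classical calculation of \cite{EM}; see also \cite{Breen} and \cite[\S 3]{NWlift}.

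Now let $P$ be any principal $\Pic(A)$-bundle. We lift its transition functions to maps $\varphi_\ab$ into $\Aut(A)$. By \eqref{eq:seq}, there are smooth maps $b_\abg$ into $A^1$ such that $(\varphi,b)$ satisfies \eqref{eq:C1}. The defect of $(\varphi,b)$ has values in $F\times Z_+$, and we denote its $F$-component by $z^F$.

\begin{definition}[The class $\tau_A$]
We put $\tau_A(P):=[z^F]\in\h^3(X,F_P)$.
\end{definition}

Two choices of $(\varphi,b)$ differ by a transformation with $e_\ab$ in $A^1$, followed by multiplication with a cochain with values in $F\times Z_+$. So $\tau_A(P)$ is independent of the choices, and it is natural under pullback.

\subsection{The classification}

Let $\sL(P)$ be the set of isomorphism classes of super 2-vector bundles $\sV$ of Morita class $A$ equipped with an isomorphism $P(\sV)\cong P$. The gauge group $\Aut(P)$ acts on $\sL(P)$, and by definition
\[
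\mathrm h_0(A\VB(X))=\coprod_{[P]}\sL(P)/\Aut(P).
\]
We fix $(\varphi,b)$ as above. For $g\in\Aut(P)$ we choose local lifts $\varepsilon_\alpha$ and maps $e_\ab$ into $A^1$ with $\varphi_\ab\varepsilon_\alpha=\Ad(e_\ab)\varepsilon_\beta\varphi_\ab$. Then
\begin{equation}\label{eq:kappa}
e_\ag\,\varepsilon_\gamma(b_\abg)\,\bigl(b_\abg\,\varphi_\bg(e_\ab)\,e_\bg\bigr)^{-1}
\end{equation}
has values in $F\times Z_+$. We denote its $F$-component by $\kappa^g$.

\begin{theorem}\label{th:class}
Let $P$ be a principal $\Pic(A)$-bundle over $X$.
\begin{enumerate}[(a)]
\item $\sL(P)$ is the set of \v Cech 2-cochains $c$ with values in $\underline T_P$ and $\partial c=z^F$, modulo coboundaries. In particular, it is empty or a torsor over $\cH^2(X,\underline T_P)$.
\item The Dixmier--Douady class of $c$ is $[\nu(c)]$. The image of $\DD$ on $\sL(P)$ is the set of all $\eta\in\h^3(X,\Lambda_P)$ with $\rho_*\eta=\tau_A(P)$.
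\item An element $g\in\Aut(P)$ acts by $c\mapsto\kappa^g\cdot g(c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) After applying a transformation that lifts the given isomorphism $P(\sV)\cong P$, an element of $\sL(P)$ is represented by a cocycle $(\varphi,a)$ with the fixed $\varphi$. By \eqref{eq:C1} we have $a=bc$ with $c$ central. By \eqref{eq:defect}, condition \eqref{eq:C2} means $\partial c=z(\varphi,b)$.

Two such cocycles give the same element of $\sL(P)$ if and only if they are related by a transformation $(\varepsilon,e)$ with $\varepsilon_\alpha=\Ad(u_\alpha)$ inner. The first equation in \eqref{eq:E} then says that $e_\ab=\varphi_\ab(u_\alpha)u_\beta^{-1}f_\ab$ with $f_\ab$ central. Inserting this into the second equation and using \eqref{eq:C1} gives $a'=a\,(\partial f)^{-1}$. So $\sL(P)$ consists of the $Z^\times$-valued solutions $c$, modulo coboundaries. The sheaf $(\underline{Z_+})_P$ is the sheaf of sections of a vector bundle, and hence acyclic. Therefore the $Z_+$-component of the equation has exactly one solution modulo coboundaries, and may be discarded.

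(b) We have $\nu(a)=\nu(c)$, because $\nu$ is trivial on $A^1\supseteq Z_+$. The connecting homomorphism sends $[\nu(c)]$ to $[\partial c]=\tau_A(P)$. Conversely, suppose that $\rho_*\eta=\tau_A(P)$, and lift a cocycle for $\eta$ along $\nu$ to a cochain $c'$. Then $\partial c'$ and $z^F$ are cohomologous in $F_P$. Multiplying $c'$ by a suitable $F$-valued cochain, we obtain $c$ with $\partial c=z^F$ and $[\nu(c)]=\eta$.

(c) Apply the transformation $(\varepsilon,e)$ chosen for $g$ to $(\varphi,bc)$, and compare \eqref{eq:E} with \eqref{eq:kappa}.
\end{proof}

Suppose that $k=\C$ and that $A$ is indecomposable, with $n$ simple graded modules. Then $T=\U(1)$, $F=\Z_n$ and $\Lambda=\Z$, all with trivial action. The group $\cH^2(X,\underline T)$ is $\h^3(X,\Z)$, and $\nu$ induces multiplication by $n$ on it. If $\sL(P)$ is non-empty, then $g$ acts on it by translation with the integral Bockstein $\beta[\kappa^g]$. These classes form a subgroup $\Delta_P$ of the $n$-torsion $\h^3(X,\Z)[n]$, and we obtain the following.

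\begin{corollary}\label{co:complex}
For complex indecomposable $A$, the map
\[
\mathrm h_0(A\VB(X))\to\bigl\{([P],\eta):\ \eta\in\h^3(X,\Z),\ \eta\equiv\tau_A(P)\bmod n\bigr\}
\]
is surjective, and its fibre over $([P],\eta)$ is a torsor over $\h^3(X,\Z)[n]/\Delta_P$. It is bijective if $\h^3(X,\Z)$ has no $n$-torsion.
\end{corollary}

\begin{remark}\label{re:gerbe}
In this situation, tensoring with an ungraded bundle gerbe multiplies $a$ by a scalar cocycle. It therefore adds $n$ times the class of the gerbe to $\DD$. So $\DD$ is normalized like the first Chern class of a vector bundle of rank $n$. Note that the algebra $\C$ has $n=1$ in the ungraded theory, but $n=2$ as a super algebra.
\end{remark}

\begin{example}[The cyclic quiver]\label{ex:cyclic}
Let $\zeta=\exp(2\pi\mathrm i/n)$, and consider the ungraded algebra
\[
A=\C\langle q,y\rangle/(q^n-1,\ yq-\zeta qy,\ y^2).
\]
It is the path algebra of the oriented $n$-cycle modulo all paths of length two. Up to an inner automorphism, every automorphism rotates the cycle and rescales the arrows. Such an automorphism is inner exactly if the rotation is trivial and the scalars have product one. Thus $\Pic(A)=\Z_n\times\C^\times$, where the automorphism $\theta_{j,\lambda}$ with $q\mapsto\zeta^jq$ and $y\mapsto\lambda y$ has class $(j,\lambda^n)$.

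A principal bundle $P$ corresponds to a pair $(\xi,\ell)\in\h^1(X,\Z_n)\times\h^2(X,\Z)$. We write its transition functions as $(\xi_\ab,\exp(2\pi\mathrm i f_\ab))$, so that $\ell=\partial f$. Let $\tilde q$ be a scalar multiple of $q$ with $\nu(\tilde q)=1$. Since $\Ad(\tilde q)=\theta_{0,\zeta^{-1}}$, we may take
\[
\varphi_\ab=\theta_{\xi_\ab,\,\exp(2\pi\mathrm i f_\ab/n)},\qquad b_\abg=\tilde q^{\,\ell_\abg}.
\]
The defect is $\zeta^{\ell_\abg\xi_{\gamma\delta}}$, and so
\[
\tau_A(P)=\ell\cup\xi .
\]
For a gauge transformation $(0,\exp(2\pi\mathrm i h_\alpha))$, put $r=\partial h$, and take $\varepsilon_\alpha=\theta_{0,\exp(2\pi\mathrm ih_\alpha/n)}$ and $e_\ab=\tilde q^{\,r_\ab}$. This gives $[\kappa^g]=-r\cup\xi$. For $g=(1,1)$ we get $[\kappa^g]=\ell$ modulo $n$, whose Bockstein vanishes. Hence $(\xi,\ell)$ comes from a 2-vector bundle if and only if $\ell\cup\beta\xi=0$, and the isomorphism classes of these 2-vector bundles form a torsor over
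\[
\h^3(X,\Z)\big/\bigl(\h^1(X,\Z)\cup\beta\xi\bigr).
\]
On $S^2\times S^1$ there is a 2-vector bundle whose class $\DD$ is a generator. On $S^2\times(S^3/\Z_n)$ the obstruction $\ell\cup\beta\xi$ can have order $n$.
\end{example}

\section{Algebra bundles}

In this section we prove Theorem \ref{th:B}. We reduce the question to one about a gerbe on a finite covering of $X$, and then compare the class of that gerbe with $\DD$. We assume that $X$ is connected, so that a super 2-vector bundle $\sV$ over $X$ has a Morita class $A$.

\subsection{Twisted modules}

Let $J=\rad A_0$. By the Wedderburn--Malcev theorem, $J$ has a complementary subalgebra $D\subseteq A_0$, and $1+J$ acts transitively by conjugation on all such complements.

\begin{lemma}
$\sV$ has a cocycle with $\varphi_\ab(D)=D$ and $a_\abg\in D^\times$.
\end{lemma}

\begin{proof}
Let $\Aut(A,D)$ be the stabilizer of $D$. The quotient $A_0^\times/D^\times\cong1+J$ is contractible. So is $\Aut(A)/\Aut(A,D)$, since it is the quotient of the unipotent group $1+J$ by the connected subgroup of elements that commute with $D$. Now apply (A2).
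\end{proof}

We fix such a cocycle. For $C\in\{A,D,D_\C\}$, a \emph{twisted $C$-module} consists of vector bundles $\mathcal E_\alpha$ over $U_\alpha$ with smooth fibrewise $C$-actions, and of isomorphisms $g_\ab:\mathcal E_\alpha\to\mathcal E_\beta$ with
\begin{equation}\label{eq:tw}
g_\ab(cs)=\varphi_\ab(c)\,g_\ab(s),\qquad a_\abg\,g_\bg\,g_\ab=g_\ag
\end{equation}
for $c\in C$ and $s\in\mathcal E_\alpha$. We call it \emph{faithful} if all fibres are faithful modules.

\begin{lemma}\label{lem:tw}
$\sV$ is isomorphic to a super algebra bundle if and only if there is a faithful twisted $D_\C$-module.
\end{lemma}

\begin{proof}
By \cite[\S 2.3]{KLW}, a 1-isomorphism from an algebra bundle $\mathcal B$ to $\sV$ is given by invertible $A$-$\mathcal B$-bimodule bundles $\mathcal E_\alpha$ and compatible invertible intertwiners $\phi_\ab:\mathcal E_\beta\to A_{\varphi_\ab}\otimes_A\mathcal E_\alpha$. Put $g_\ab(s)=\phi_\ab^{-1}(1\otimes s)$. The conditions on $\phi$ then say that the $g_\ab$ are even and $\mathcal B$-linear, and satisfy \eqref{eq:tw}. Restricting to $D$ and complexifying, we obtain a faithful twisted $D_\C$-module.

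Conversely, suppose one is given. As $D_\C$ is semisimple, we may assume $\mathcal E_\alpha=U_\alpha\times E_\alpha$ with constant action. We regard $E_\alpha$ as a purely even $D$-module. It contains every simple $D$-module, so $Q_\alpha=A\otimes_DE_\alpha$ is a graded projective generator over $A$. The maps $\tilde g_\ab=\varphi_\ab\otimes g_\ab$ satisfy \eqref{eq:tw}, because $a_\abg\in D$ and
\[
a_\abg\,\varphi_\bg\varphi_\ab(c)\otimes g_\bg g_\ab(s)=\varphi_\ag(c)\,a_\abg\otimes g_\bg g_\ab(s)=\varphi_\ag(c)\otimes g_\ag(s).
\]
Conjugation by $\tilde g_\ab$ gives isomorphisms between the super algebras $\End_A(Q_\alpha)^{\mathrm{op}}$. These satisfy the strict cocycle condition, since $a_\abg$ commutes with $A$-linear maps. They define a super algebra bundle $\mathcal B$, and $(Q_\alpha,\tilde g_\ab)$ is an isomorphism $\mathcal B\cong\sV$.
\end{proof}

Write $D_\C=\prod_{i\in\Sigma}\End(V_i)$, with central idempotents $p_i$. The $\varphi_\ab$ permute $\Sigma$, and so define a finite covering $\hat X\to X$. By the Skolem--Noether theorem, $\varphi_\ab$ acts on $D_\C$ by conjugation with a smooth family $h_\ab$ of automorphisms of $\bigoplus V_i$ that permute the summands. By \eqref{eq:C1},
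\[
a_\abg\,h_\bg\,h_\ab=\lambda_\abg\,h_\ag,
\]
where $\lambda_\abg$ is a scalar on each $V_i$. Multiplying \eqref{eq:C2} from the right by $h_{\gamma\delta}h_\bg h_\ab$ shows that $\lambda$ is a $\C^\times$-valued 2-cocycle on $\hat X$. Its class $d\in\h^3(\hat X,\Z)$ does not depend on $h$.

\begin{lemma}\label{lem:serre}
A faithful twisted $D_\C$-module exists if and only if $d$ has finite order.
\end{lemma}

\begin{proof}
We decompose $\mathcal E_\alpha=\bigoplus V_i\otimes\mathcal W_{\alpha,i}$ and $g_\ab=h_\ab\otimes w_\ab$. Then \eqref{eq:tw} becomes $\lambda_\abg w_\bg w_\ab=w_\ag$. Thus a faithful twisted module is a $\lambda$-twisted vector bundle on $\hat X$ of nowhere vanishing rank. If one exists, taking determinants shows that $d$ is killed by the rank on each of the finitely many components of $\hat X$.

Serre's theorem \cite[Thm.~1.6]{Groth} says that each torsion class in degree three on a finite complex is the obstruction class of a principal $\mathrm{PGL}_r(\C)$-bundle, for some $r$. If $md=0$, then $d$ is pulled back from the universal Bockstein class on $K(\Z_m,2)$. This space has finite skeleta, and $\hat X$ is finite-dimensional. So the classifying map factors up to homotopy through a finite complex, and Serre's theorem applies to $\pm d$. We choose the bundle smooth. Local lifts of its transition functions, corrected by a scalar cochain, give the required twisted vector bundle.
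\end{proof}

\subsection{The torsion criterion}

\begin{lemma}\label{lem:compare}
$d$ has finite order if and only if $\DD(\sV)$ has finite order.
\end{lemma}

\begin{proof}
By the transfer, both conditions can be tested after pullback to a finite covering of $X$. After such a pullback and a transformation by constant elements of $\Aut(A,D)$, all $\varphi_\ab$ fix all $p_i$. Then $h_\ab\in D_\C^\times$, and $d$ consists of classes $d_i=[\lambda^i]\in\h^3(X,\Z)$.

The automorphisms $\psi_\ab=\Ad(h_\ab)^{-1}\varphi_\ab$ of $A_\C$ fix $D_\C$ pointwise. Hence \eqref{eq:C1} gives $\Ad(\lambda_\abg)\psi_\bg\psi_\ab=\psi_\ag$. On $p_iA_\C p_j$, the map $\Ad(\lambda)$ is the scalar $\lambda^i/\lambda^j$. Taking determinants, we find
\begin{equation}\label{eq:link}
\dim(p_iA_\C p_j)\cdot(d_i-d_j)=0 .
\end{equation}

The central semisimple subalgebra $\prod k_b$ lies in $D$. Let $\chi_i:\prod k_b\to\C$ be its character on $V_i$. The sums of the $p_i$ over the fibres of $i\mapsto\chi_i$ are the primitive even central idempotents of $A_\C$. Join $i$ and $j$ by an edge if $p_iA_\C p_j\neq0$. The sum of the $p_i$ over a component of this graph is an even central idempotent, so each fibre lies in one component. By \eqref{eq:link}, the class $d_i$ modulo torsion depends only on $\chi_i$.

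If $\chi_i$ belongs to a real block, then the complex conjugate $V_{\bar\imath}$ of $V_i$ has the same character. Since the cocycle is real, $d_{\bar\imath}=-d_i$. Thus $d_i$ is torsion. If $\chi_i$ belongs to a complex block $b$, there are $n_b$ modules $V_j$ with $\chi_j=\chi_i$. They are one-dimensional, so we may take $h=1$ on them, and then $\lambda^j$ is the action of $a$ on $V_j$. If we identify $k_b$ with $\C$ via $\chi_i$, the $b$-component of $\DD(\sV)$ is the sum of these $d_j$. Modulo torsion this is $n_bd_i$, and the claim follows.
\end{proof}

Lemmas \ref{lem:tw}, \ref{lem:serre} and \ref{lem:compare} together prove the following.

\begin{theorem}\label{th:serre}
$\sV$ is isomorphic to a super algebra bundle if and only if $\DD(\sV)$ has finite order.
\end{theorem}

\begin{corollary}
The pre-2-stack of super algebra bundles of Morita class $A$ is a 2-stack if and only if $A$ has no complex block. The same holds in the ungraded theory. In particular, $\AlgB_\R$ and $\mathrm s\AlgB_\R$ are not 2-stacks.
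\end{corollary}

\begin{proof}
A pre-2-stack is a 2-stack precisely if its fully faithful inclusion into its 2-stackification is essentially surjective. If there is no complex block, then $\Lambda=0$, and Theorem \ref{th:serre} applies on each component of the base. Otherwise, Theorem \ref{th:class}(b), applied to the trivial bundle $P$ over $S^3$, produces a 2-vector bundle whose class $\DD$ has infinite order. For the last statement, regard $\C$ as a real algebra.
\end{proof}

\begin{remark}
The criterion concerns the centre of $A$, and not the centre of its semisimple quotient. For example, the real algebra $\C\oplus\C y$ with $yz=\bar zy$ and $y^2=0$ has centre $\R$. Its Morita class gives a 2-stack, although that of its quotient $\C$ does not.
\end{remark}

With Remark \ref{re:gerbe} we also obtain the following.

\begin{corollary}
Let $A$ be complex and indecomposable, with $n$ simple graded modules. Then $\sV$ is the tensor product of a super algebra bundle and an ungraded bundle gerbe if and only if $\DD(\sV)$ is divisible by $n$ modulo torsion.
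\end{corollary}

By Example \ref{ex:cyclic}, this condition can fail already over $S^2\times S^1$.

\section{Realization of 2-groups}

In this section we prove Theorem \ref{th:C}. After checking necessity, we construct from $\sG$ a tensor algebra whose invariants determine $\sG$, and we encode these invariants in two relations. Super algebras are obtained from ungraded ones in the last step.

\subsection{Necessary conditions}

\begin{definition}[Parity structure]\label{def:parity}
A \emph{central involution} in a Lie 2-group $\sG$ is a braided monoidal functor from $\Z_2$ to the Drinfeld centre of $\sG$. Explicitly, it consists of:
\begin{itemize}
\item an object $\se$ over the point;
\item natural isomorphisms $c^\se_x:\se\otimes x\to x\otimes\se$ for objects $x$ over all manifolds, compatible with pullback and with tensor products in $x$, such that $c^\se_\se=\id$;
\item an associative isomorphism $\mu^\se:\se\otimes\se\to\mathbf 1$ compatible with $c^\se$.
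\end{itemize}
If $\pi_1\sG$ is $\Z_2$ or $\U(1)$, a \emph{parity structure} is a pair $(\se,\sm)$ of central involutions with $c^\sm_\se\circ c^\se_\sm=-1$.
\end{definition}

The letters are those of the two bosons of the toric code, which braid in this way.

\begin{proposition}
All conditions in Theorem \ref{th:C} are necessary.
\end{proposition}

\begin{proof}
Let $\sG=\sK(A)$ with $A$ indecomposable. The conditions on $T$ follow from Section \ref{sec:det}. Suppose that $N$ is a torus with a $G$-action, and that $f:A_0^\times/Z_+\to N$ is an equivariant homomorphism. Then $f$ defines a homomorphism from $\sK(A)$ to the crossed module $N\to G$ with trivial boundary map. By (A4), $(f|_T)_*\omega=0$.

If $T=\U(1)$, we take $f=\nu$ and get $n\omega=0$. If $T=\Z_2$, then $2\omega=0$. For (c), we have $A/\rad A=\C^\Sigma$ for a $G$-set $\Sigma$ with $n$ elements, and we let $f$ record the phases of the components. By (A3) and Shapiro's lemma,
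\begin{equation}\label{eq:shapiro}
\h^3(G,\U(1)^\Sigma)\cong\prod_{[i]\in\Sigma/G}\h^4(BG_i,\Z),
\end{equation}
and the image of $\omega$ is the family of its restrictions to the stabilizers $G_i$. So these vanish.

For (b), we view $\AUT(A)$ as the stack of invertible $A$-$A$-bimodule bundles. Let $\se=Au$ be free on an even generator with $ua=(-1)^{|a|}au$. Let $\sm=Av$ be free on an odd generator with $va=av$. We put
\[
c^\se(u\otimes s)=(-1)^{|s|}s\otimes u,\qquad c^\sm(v\otimes s)=s\otimes v,\qquad \mu^\se(u\otimes u)=\mu^\sm(v\otimes v)=1 .
\]
These are central involutions, and their double braiding is $-1$ because $v$ is odd. Their classes in $\Pic(A)$ are central and of finite order, so they lie in the maximal compact subgroup $G$. Restricting to $G$ and dividing morphisms by $Z_+$ gives a parity structure on $\sK(A)$.
\end{proof}

\subsection{An equivariant tensor algebra}

In this subsection and the next, all algebras are ungraded, and $\sG$ satisfies the conditions of Theorem \ref{th:C}(a). Let $k'\subseteq\C$ be the real span of $T$. It is a field containing $k$, and $G$ acts on it by $k$-algebra automorphisms. For a $k$-algebra $S\cong\C\times\dots\times\C$, we denote by $U_S$ the torus of elements whose components have modulus one.

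\begin{definition}[Splitting algebra]
A \emph{splitting algebra} for $\sG$ is a $k$-algebra $S\cong\C\times\dots\times\C$ with a continuous $G$-action and an equivariant embedding $k'\subseteq S$ of unital $k$-algebras, such that $\omega$ maps to zero in $\h^3(G,U_S)$.
\end{definition}

\begin{lemma}\label{lem:split}
A splitting algebra exists. If $k=\C$ and $\Sigma$ is a $G$-set as in Theorem \ref{th:C}(c), then $\C^\Sigma$ is one.
\end{lemma}

\begin{proof}
The second claim follows from \eqref{eq:shapiro}. For the first, let $S$ be the algebra of functions $G/G^0\to\C$, with the translation action, and embed $z\in k'$ as the function $gG^0\mapsto g^{-1}(z)$. As in \eqref{eq:shapiro}, we have $\h^3(G,U_S)\cong\h^4(BG^0,\Z)$. The space $BG^0$ is simply connected, and $\pi_3(BG^0)=\pi_2(G^0)=0$. The Hurewicz theorem gives $\h_3(BG^0,\Z)=0$. Thus $\h^4(BG^0,\Z)$ is torsion-free, and the image of $\omega$ vanishes.
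\end{proof}

We fix a splitting algebra $S$. By (A3), $\omega$ is the image of a class in $\h^2(G,U_S/T)$. By (A4) there is then an extension of compact Lie groups
\[
1\to U_S/T\to K\to G\to 1
\]
such that the resulting crossed module $t:U_S\to K$ presents $\sG$. The group $K$ acts on $S$ through $G$.

Let $\Sigma$ now denote the set of $k$-algebra homomorphisms $S\to\C$. Then $S_\C=\bigoplus_{i\in\Sigma}\C p_i$, with idempotents $p_i$ satisfying $sp_i=i(s)p_i$. We write $i\sim j$ if $i$ and $j$ agree on $k'$. Equivalently, the character $i/j$ of $U_S$ is trivial on $T$. For an $S$-$S$-bimodule $M$ we put $M_{ij}=p_iM_\C p_j$.

\begin{lemma}\label{lem:M}
There is a finite-dimensional $K$-equivariant $S$-$S$-bimodule $M$ such that:
\begin{enumerate}[(i)]
\item $t(u)$ acts by $m\mapsto umu^{-1}$, for all $u\in U_S$;
\item $M_{ij}\neq0$ if and only if $i\sim j$; in particular, the centralizer of $M$ in $S$ is $k'$;
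\item there is a $K$-invariant family of perfect pairings $M_{ij}\times M_{ji}\to\C$;
\item there are $K$-invariant elements $x,y\in M$ with $p_ix,p_iy$ linearly independent for every $i$;
\item $K$ acts faithfully on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, $K$ has a finite-dimensional representation $V$ over $k$ that contains a faithful representation of $G$ and two trivial summands, and such that all characters $i/j$ with $i\sim j$ occur as $U_S$-weights in $V_\C$. After adding its dual, $V$ carries an invariant non-degenerate bilinear form.

Let $M\subseteq S\otimes_kV\otimes_kS$ be the fixed space of the $U_S$-action
\[
s\otimes v\otimes s'\mapsto u^{-1}s\otimes t(u)v\otimes s'u .
\]
It is a sub-bimodule, since $S$ is commutative. It is stable under the diagonal action of $K$, and it satisfies (i). Moreover, $M_{ij}$ is the weight space of $i/j$ in $V_\C$, which gives (ii) and (iii).

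The formula $v\mapsto\sum_ip_i\otimes v\otimes p_i$ is defined over $k$, and embeds the $U_S$-fixed part of $V$ equivariantly into $M$. This gives (iv). It also shows that an element of $K$ acting trivially on $M$ has the form $t(u)$. Then $u\in U_S\cap k'=T$ by (i) and (ii), which proves (v).
\end{proof}

Let $R=\bigoplus_{d\ge0}R_d$ be the tensor algebra of $M$ over $S$, so that $R_0=S$ and $R_1=M$. Its degree-preserving $k$-algebra automorphisms form a linear algebraic group $\Aut(S,M)$ containing $K$. Let $H\subseteq\Aut(S,M)$ be the subgroup that fixes every element of $R^K$. Since $U_S$ spans $S$, property (i) shows that all elements of $R^K$ commute with $S$.

\begin{lemma}\label{lem:tannaka}
$K$ is a maximal compact subgroup of $H$, and $K\cap\Ad(S^\times)=t(U_S)$.
\end{lemma}

\begin{proof}
Let $K\subseteq K'\subseteq H$ with $K'$ compact. We first show that
\begin{equation}\label{eq:inner}
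K'\cap\Ad(S^\times)=t(U_S).
\end{equation}
Write $s\in S^\times$ as $us_+$, where $u\in U_S$ and $s_+$ has positive components. The map $\Ad(s_+)$ is diagonalizable on $M$ with positive eigenvalues, so it is trivial if it lies in a compact group. This proves \eqref{eq:inner}, and for $K'=K$ the second claim.

The groups $K$ and $K'$ have the same invariants in $R_\C$. In degree zero, this says that they have the same orbits on $\Sigma$. It is therefore enough to show that the stabilizers $K_v$ and $K'_v$ of one element $v\in\Sigma$ agree.

If $r\in p_vR_\C p_v$ is $K_v$-invariant, then $\tilde r=\sum_{g\in K/K_v}g(r)$ is $K$-invariant, and so $r=p_v\tilde rp_v$ is $K'_v$-invariant. Consider
\[
W=p_v(R_3)_\C\,p_v=\bigoplus_{i,j\sim v}M_{vi}\otimes M_{ij}\otimes M_{jv}.
\]
Multiplication embeds all tensor powers of $W$ into $p_vR_\C p_v$. So the images $L\subseteq L'$ of $K_v\subseteq K'_v$ in $\mathrm{GL}(W)$ have the same invariants in all these powers. By (iii), $W\otimes W$ contains a non-degenerate $L$-invariant tensor, and hence $W$ is self-dual for $L'$. It follows that every irreducible representation of $L'$ occurs in a tensor power of $W$ \cite[III.4.4]{BtD}. Thus no non-trivial irreducible representation of $L'$ has a non-zero $L$-fixed vector. By the Peter--Weyl theorem, $L=L'$.

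It remains to show that an element $h\in K'_v$ acting trivially on $W$ lies in $K$. All displayed summands of $W$ are non-zero. So $h$ fixes each $i\sim v$, and acts on the corresponding $M_{ij}$ by scalars $\lambda_{ij}$ with $\lambda_{vi}\lambda_{ij}\lambda_{jv}=1$. As $h$ fixes $x$, we have $\lambda_{ii}=1$, and therefore $\lambda_{ij}=\lambda_{iv}/\lambda_{jv}$.

Since $h$ fixes $v$, it is $k'$-linear. We have just seen that it becomes conjugation by $\sum_{i\sim v}\lambda_{iv}p_i$ after extension of scalars along $v:k'\to\C$. The equations $h(r)s=sr$, for $r\in S\oplus M$, are $k'$-linear in $s\in S$. They have an invertible solution over $\C$, and hence over the infinite field $k'$. So $h\in\Ad(S^\times)$, and $h\in K$ by \eqref{eq:inner}.
\end{proof}

\subsection{Construction of the algebra}

We call an element $u$ of an $S$-$S$-bimodule \emph{full} if it commutes with $S$ and $p_iu\ne0$ for all $i$. For full elements $u_l,u'_l$ of bimodules $N_l$, we have in $N_1\otimes_S\dots\otimes_SN_r$ the implication
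\begin{equation}\label{eq:UF}
u'_1\otimes\dots\otimes u'_r\in S\cdot u_1\otimes\dots\otimes u_r\quad\Longrightarrow\quad u'_l\in S_\C^\times\cdot u_l\ \text{ for all }l .
\end{equation}
Indeed, after multiplication by $p_i$ we are comparing non-zero pure tensors over $\C$.

Since the Zariski topology is Noetherian, $H$ is the stabilizer of $x$, $y$ and finitely many further homogeneous $K$-invariants. We replace each such further invariant $u$, of degree $d$, by $(u+\lambda x^d)y$, where $\lambda\in\R$ is chosen so that $u+\lambda x^d$ is full. This does not change the common stabilizer, because right multiplication by $y$ is injective. We obtain a finite set $\mathcal U$ of homogeneous $K$-invariants, with $y\in\mathcal U$, such that
\begin{itemize}
\item $H$ is the pointwise stabilizer of $\{x\}\cup\mathcal U$;
\item $p_iu$ and $p_ix^{\deg u}$ are linearly independent for all $u\in\mathcal U$ and $i\in\Sigma$.
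\end{itemize}
Taking the product in any order, we put
\[
w=y^2x\prod_{u\in\mathcal U}u\,(u+x^{\deg u}),\qquad N=\deg w\ge5,
\]
and we define
\begin{equation}\label{eq:A}
A=R/I,\qquad I=\bigl(x^{N-1}-y^N,\ w,\ R_{N+1}\bigr).
\end{equation}
Explicitly,
\begin{equation}\label{eq:I}
I=S(x^{N-1}-y^N)\oplus I_N\oplus R_{>N},\qquad I_N=Mx^{N-1}+x^{N-1}M+Sw .
\end{equation}
The algebra $A$ is finite-dimensional and basic, with $A/\rad A=S$ and $\rad A/\rad^2A=M$. So every automorphism of $A$ has a \emph{linear part} in $\Aut(S,M)$. The group $H$ preserves $I$, and thus embeds into $\Aut(A)$.

\begin{lemma}\label{lem:linear}
The linear part $g$ of every $\theta\in\Aut(A)$ lies in $H$.
\end{lemma}

\begin{proof}
The automorphism $g$ of $R$ preserves the kernel of the projection onto the associated graded algebra of the radical filtration of $A$. By \eqref{eq:I}, this kernel is $Sx^{N-1}$ in degree $N-1$ and $I_N$ in degree $N$. From the first fact and \eqref{eq:UF} we get $g(x)=cx$ with $c\in S_\C^\times$.

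Next, we have $g(w)\in I_N$. We reduce the first two tensor factors modulo $Sx$. This kills $Mx^{N-1}+x^{N-1}M$, and the images of $y$ and $g(y)$ in $M/Sx$ are full. So by \eqref{eq:UF}, $g$ multiplies each of $u$ and $u+x^{\deg u}$ by an element of $S_\C^\times$. Linear independence then forces
\begin{equation}\label{eq:scale}
g(u)=c^{\deg u}u\qquad\text{for all }u\in\mathcal U .
\end{equation}
In particular, $g(y)=cy$.

It remains to prove $c=1$. Fix $i\in\Sigma$, and let $c_i$ be the $i$-th component of $c$. Choose a linear map $M_{ii}\to\C \mathsf x\oplus\C \mathsf y$ with $p_ix\mapsto \mathsf x$ and $p_iy\mapsto \mathsf y$. It extends to an algebra homomorphism $R_\C\to\C\langle \mathsf x,\mathsf y\rangle$ that kills all other $p_j$. Let $f(r)$ be the sum of the coefficients of $\mathsf x^{N-1}$ and $\mathsf y^N$ in the image of $r$. Since $w$ has a factor $x$, equation \eqref{eq:I} shows that $f$ vanishes on $I$. So $f$ is defined on $A$.

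Now $\theta(x)\equiv cx$ and $\theta(y)\equiv cy$ modulo terms of degree at least two. Every term of degree $N$ in the expansion of $\theta(x)^{N-1}$ still contains a factor $x$. Hence
\[
c_i^{N-1}=f\bigl(\theta(x)^{N-1}\bigr)=f\bigl(\theta(y)^N\bigr)=c_i^N .
\]
Thus $c=1$, and $g\in H$ by \eqref{eq:scale}.
\end{proof}

\begin{proposition}\label{prop:real}
The algebra $A$ of \eqref{eq:A} is indecomposable. There is a homomorphism $\sG\to\AUT(A)$ that maps $G$ and $T$ isomorphically onto maximal compact subgroups. In particular, $\sK(A)\simeq\sG$.
\end{proposition}

\begin{proof}
The centre of $A$ contains $k'$, and its image in $S$ centralizes $M$. By Lemma \ref{lem:M}(ii), the centre is local with residue field $k'$. So $A$ is indecomposable, and $T$ is the maximal compact subgroup of its central units.

The automorphisms with trivial linear part form a unipotent group, which has no non-trivial compact subgroup. So Lemmas \ref{lem:tannaka} and \ref{lem:linear} show that $K$ is maximal compact in $\Aut(A)$. The linear part of an inner automorphism lies in $\Ad(S^\times)$, and therefore $K\cap\Ad(A^\times)=t(U_S)$. Since $A^\times$ is connected, (A1) shows that $G=K/t(U_S)$ is maximal compact in $\Pic(A)$. The inclusions $U_S\subseteq A^\times$ and $K\subseteq\Aut(A)$ form a homomorphism of crossed modules by Lemma \ref{lem:M}(i). Now Lemma \ref{lem:compact}(b) applies.
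\end{proof}

As $A/\rad A=S$, this proposition and Lemma \ref{lem:split} complete the proof of Theorem \ref{th:C}(a) and (c).

\subsection{Super algebras}

The following result completes the proof of Theorem \ref{th:C}.

\begin{proposition}
If $\sG$ satisfies the conditions of Theorem \ref{th:C}(a) and has a parity structure $(\se,\sm)$, then $\sG\simeq\sK(A)$ for an indecomposable super algebra $A$.
\end{proposition}

\begin{proof}
The classes of $\se$ and $\sm$ are central in $G$. They act trivially on $T$, by naturality of $c^\se$ and $c^\sm$. Below, $B$ denotes an ungraded algebra, and $\AUT(B)$, $\Pic(B)$ and $\sK(B)$ refer to the ungraded theory. We distinguish two cases.

\emph{Case 1: $\se$ is isomorphic to $\mathbf 1$.} Choose an isomorphism. Then $c^\se$ becomes a smooth crossed homomorphism $\chi:G\to T$, with $\chi(\sm)=-1$. The isomorphism $\mu^\se$ becomes an element of $T$ whose coboundary is $\chi^{\pm2}$. Changing the chosen isomorphism multiplies this element by an arbitrary square. So we can arrange $\chi^2=1$ if $T=\U(1)$, and this is automatic if $T=\Z_2$. Then $\chi$ is a homomorphism onto $\{\pm1\}$.

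Let $\sG_+\subseteq\sG$ be the preimage of $\ker\chi$. The central involution $\sm$ defines a homomorphism $\sG_+\times\Z_2\to\sG$, which is an isomorphism on $\pi_0$ and $\pi_1$. Proposition \ref{prop:real} gives an indecomposable $B$ with $\sK(B)\simeq\sG_+$. Regard $B$ as a purely even super algebra. An invertible graded bimodule over it is indecomposable, and hence purely even or purely odd. So its 2-group of invertible graded bimodule bundles is $\AUT(B)\times\Z_2$. The basic super algebra $A$ in its Morita class therefore has $\sK(A)\simeq\sG_+\times\Z_2\simeq\sG$.

\emph{Case 2: $\se$ is not isomorphic to $\mathbf 1$.} We divide $\sG$ by $\se$, as in de-equivariantization \cite[\S 8.23]{EGNO}. That is, we let $\sH$ be the stack associated to the prestack with the objects of $\sG$ and the morphism sheaves
\[
\Hom_\sG(x,x')\sqcup\Hom_\sG(x,\se\otimes x').
\]
Morphisms are composed using $\mu^\se$, and tensored using $c^\se$ and $\mu^\se$. Then $\sH$ is a Lie 2-group with $\pi_0\sH=\bar G:=G/\langle\se\rangle$ and $\pi_1\sH=T$. In $\sH$ there is a tautological isomorphism $\se\cong\mathbf 1$, under which all $c^\se_x$ become identities.

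The Postnikov class of $\sH$ pulls back to $\omega$. It has finite order: this is clear for $T=\Z_2$, and for $T=\U(1)$ it holds because $BG\to B\bar G$ is an isomorphism on twisted rational cohomology and the integral groups are finitely generated. We apply Proposition \ref{prop:real} to $\sH$, and obtain an algebra $B$ and a homomorphism $\Phi:\sG\to\sH\to\AUT(B)$. Define the super algebra
\[
A=A_0\oplus A_1=B\oplus\Phi(\sm),
\]
where odd elements are multiplied by $\Phi(\mu^\sm)$. Since $A_1A_1=A_0$, taking even parts is an equivalence from graded $A$-modules to $B$-modules \cite{Dade}. So $A$ is basic. Let $\sigma$ be the involution of the centre $Z(B)$ induced by $\Phi(\sm)$. It fixes $T$. The even centre of $A$ is $Z(B)^\sigma$, which is local, and its unit group has maximal compact subgroup $T$.

Restricting automorphisms to $B$ gives a homomorphism $r:\Pic(A)\to\Pic(B)$, which sends a bimodule to its even part. An element of its kernel is represented by an automorphism that is the identity on $B$. Such an automorphism multiplies $A_1$ by some $z\in Z(B)^\times$ with $z\sigma(z)=1$, and it is inner exactly if $z=z'\sigma(z')^{-1}$ for some $z'\in Z(B)^\times$. As $Z(B)^\times$ is the product of $T$ and a vector group, we obtain
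\[
\ker r=\h^1(\Z_2,Z(B)^\times)=\h^1(\Z_2,T)=\{\pm1\}.
\]
The non-trivial element is the class of the grading automorphism of $A$.

For an object $x$ of $\sG$, put $\Psi(x)=\Phi(x)\otimes_BA$. We let $A_1$ act from the left by
\[
\Phi(\sm)\otimes_B\Phi(x)\otimes_BA\xrightarrow{\ \Phi(c^\sm_x)\ }\Phi(x)\otimes_B\Phi(\sm)\otimes_BA\longrightarrow\Phi(x)\otimes_BA .
\]
This makes $\Psi(x)$ an $A$-$A$-bimodule bundle, because $\mu^\sm$ is compatible with $c^\sm$. The isomorphisms $\Psi(x)\otimes_A\Psi(x')\cong\Psi(x\otimes x')$ are intertwiners, because $c^\sm$ is compatible with tensor products. So $\Psi:\sG\to\AUT(A)$ is a homomorphism. It is the identity on $T$, and $r\circ\Psi$ is the projection $G\to\bar G\subseteq\Pic(B)$.

Under $\Phi(\se)\cong B$, the map $\Phi(c^\se_\sm)$ is the identity, and so $\Phi(c^\sm_\se)=-1$. Hence $\Psi(\se)$ is $A$ twisted by the grading automorphism. Thus $\Psi$ maps $G$ isomorphically onto $r^{-1}(\bar G)$. This subgroup is maximal compact in $\Pic(A)$, since $\bar G$ is maximal compact in $\Pic(B)$. Lemma \ref{lem:compact}(b) now gives $\sK(A)\simeq\sG$.
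\end{proof}

\appendix

\section{Lie 2-groups and their cohomology}\label{app}

By a \emph{Lie 2-group} we mean a stack of 2-groups on the site of smooth manifolds whose sheaves $\pi_0$ and $\pi_1$ are represented by Lie groups. A crossed module of Lie groups with closed image presents one, with $\pi_0$ its cokernel and $\pi_1$ its kernel. A homomorphism is an equivalence if and only if it is an isomorphism on $\pi_0$ and $\pi_1$. We use the following known results.

\begin{enumerate}[label=(A\arabic*)]
\item Let $L$ be a Lie group with finitely many components. Every compact subgroup lies in a maximal one, all maximal compact subgroups are conjugate, and the quotient of $L$ by one of them is a Euclidean space. The image of a maximal compact subgroup in the quotient by a closed connected normal subgroup is maximal compact \cite[Ch.~XV, \S 3]{Hoch}.

\item For a crossed module $\Gamma$ of Lie groups there is a natural bijection $\cH^1(X,\Gamma)\cong[X,B|\Gamma|]$, where $|\Gamma|$ is the realization of the nerve; see \cite{BS}, and \cite[\S 4]{NWfour} for smooth cocycles. Hence a strict homomorphism of crossed modules that is a homotopy equivalence on both groups induces a bijection on $\cH^1(X,-)$.

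\item For a compact Lie group $G$ and a smooth $G$-module $N$, we denote by $\h^*(G,N)$ the Segal--Mitchison cohomology. Equivalently, it is the cohomology of the nerve of $G$ with coefficients in smooth $N$-valued functions \cite{Segal,WW}. It has long exact coefficient sequences, and $\h^2(G,N)$ classifies Lie group extensions of $G$ by $N$. For discrete $N$ it is $\h^*(BG,N)$, and for vector groups it vanishes in positive degrees. In particular, $\h^3(G,N)\cong\h^4(BG,\pi_1N)$ for a torus $N$.

\item Lie 2-groups with given $\pi_0=G$ and given $G$-module $\pi_1=T$ are classified by their Postnikov class $\omega\in\h^3(G,T)$. For the trivial action this is \cite[Thm.~1]{SP}. In general it is the classification of 2-gerbes with band $T$ over the stack $BG$; see \cite{Breen} and \cite[\S 7.2.2]{Lurie}. A homomorphism inducing $f_0$ on $\pi_0$ and $f_1$ on $\pi_1$ gives $(f_1)_*\omega=f_0^*\omega'$. A crossed module with trivial boundary map has $\omega=0$. If $T\subseteq N$ is a closed submodule and $K$ is an extension of $G$ by $N/T$, then the Postnikov class of the crossed module $N\to K$ is, up to a universal sign, the image of $[K]$ under the connecting homomorphism.
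\end{enumerate}

\end{document}
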